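\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\val}{val}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\title[No tractable $\omega$-categorical sandwich]{A tractable promise problem with\\ no tractable $\omega$-categorical sandwich}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q17; secondary 03C35, 08A70}
\keywords{$\omega$-categorical structure, primitive positive definition, polymorphism, minor condition, promise constraint satisfaction, linear programming}

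\begin{document}

\begin{abstract}
The standard way to solve a promise constraint satisfaction problem is to sandwich a tractable, usually infinite, structure between its two finite templates. We prove that this structure cannot always be chosen $\omega$-categorical: under the Exponential Time Hypothesis, $(2,4)$-SAT, which is solved by linear programming, has no tractable $\omega$-categorical sandwich. Having finitely many orbits of $k$-tuples already forces the exponent of the running time to grow linearly in $k$. In the language of universal algebra, the proof gives a hardness criterion for all $\omega$-categorical structures in which convex combinations take the place of projections.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The classification of the reducts of equality by Bodirsky, Chen and Pinsker \cite{BCP} belongs to a larger programme: to read the complexity of constraint satisfaction problems off the polymorphism clones of $\omega$-categorical structures. We ask how far the tractable side of this programme extends, and show that it stops short of linear programming. The result concerns three audiences.

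\subsection{For model theorists}
Most general results on the polymorphisms of an $\omega$-categorical structure assume more than $\omega$-categoricity, typically homogeneity in a finite language or a Ramsey expansion. The latter can no longer be taken for granted even in the presence of the former \cite{BHK}, and the examples behind this also refute Thomas' conjecture \cite{CFKP}.

We use only that there are finitely many primitive positive types of each arity. To a tuple we attach the optimum of a linear program, and this number depends only on the type of the tuple. Composition of polymorphisms acts on these numbers roughly like multiplication. Since there are only finitely many of them, one of them is the least positive one, and this forces fractional solutions to behave like $0$--$1$ solutions on any bounded number of variables at a time.

\subsection{For universal algebraists}
The basic algebraic hardness criterion is due to Barto, Opr\v{s}al and Pinsker \cite{BOP}. If the polymorphism clone of an $\omega$-categorical structure $\Gamma$ has a uniformly continuous minor-preserving map to the projections, then $\CSP(\Gamma)$ is NP-hard. The Bodirsky--Pinsker conjecture \cite{BPP} predicts that this is the only source of hardness for reducts of finitely bounded homogeneous structures. For $\omega$-categorical structures in general, the role of uniform continuity is delicate \cite{BMOOPW}.

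We show that the projections can be replaced by the much larger clone of convex combinations, if one assumes the Exponential Time Hypothesis (ETH) and asks only that $\CSP(\Gamma)$ be outside P. This may be surprising, since convex combinations include symmetric operations of all arities and are the very reason why linear programming relaxations work.

\subsection{For computer scientists}
Let $A\to B$ be finite structures. Their \emph{promise constraint satisfaction problem} asks to distinguish the inputs with a homomorphism to $A$ from those with no homomorphism to $B$. A \emph{sandwich} is a structure $\Gamma$ with $A\to\Gamma\to B$; any algorithm for $\CSP(\Gamma)$ solves the promise problem. Linear and affine relaxations are of this kind \cite{BG}.

Barto \cite{Barto} proved that for 1-in-3 versus not-all-equal, a tractable problem, every finite sandwich is NP-hard. Asimi and Barto \cite{AB} extended this to many Boolean problems. One of them is \emph{$(2,4)$-SAT}, the task of distinguishing 4-CNF formulas in which two literals of every clause can be satisfied from unsatisfiable ones; it is in P by work of Austrin, Guruswami and H\aa{}stad \cite{AGH}. Barto, Bul\'in, Krokhin and Opr\v{s}al \cite{BBKO} asked how infinite a tractable sandwich has to be, and pointed to $\omega$-categorical structures as the natural candidates. These are indeed more powerful than finite ones \cite{PRSSW}.

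We prove that, under ETH, they do not suffice: no $\omega$-categorical sandwich for $(2,4)$-SAT has its CSP in P. The reduction differs from the usual ones in that it uses no single gadget. For every $m$ we construct a gadget which turns a polynomial algorithm for $\CSP(\Gamma)$ into a satisfiability algorithm running in time $2^{O(r/m)}$ on $r$ variables.

We do not settle the Bodirsky--Pinsker conjecture, we do not obtain NP-hardness, and our method does not cover 1-in-3 versus not-all-equal; see Section~\ref{sect:open}.

\section{Between constraints and operations}

\subsection{Notions from logic}
Structures are relational and have finite signatures. We write $X\to\Gamma$ if there is a homomorphism from $X$ to $\Gamma$. The problem $\CSP(\Gamma)$ is to decide this for a given finite $X$. The \emph{size} $N$ of $X$ is its number of elements plus its number of tuples.

A formula is \emph{primitive positive} (pp) if it is built from atomic formulas, including equalities, by conjunction and existential quantification. The \emph{type} $\tp(a)$ of a tuple $a$ of $\Gamma$ is the set of pp formulas which it satisfies. We call $\Gamma$ \emph{$k$-finite} if its $k$-tuples have only finitely many types; then the same holds for shorter tuples. A structure whose automorphism group has finitely many orbits of $k$-tuples is $k$-finite. In particular, $\omega$-categorical structures are $k$-finite for all $k$.

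\subsection{Notions from algebra}
Index sets are finite and non-empty, and $[n]=\{1,\dots,n\}$. For $f\colon P^I\to\Gamma$ and $\pi\colon I\to J$, the \emph{minor} $f^\pi\colon P^J\to\Gamma$ is given by $f^\pi(a)=f(a\circ\pi)$. The \emph{diagonal} of $f$ is the map $a\mapsto f(a,\dots,a)$. For a probability distribution $p$ on $I$, the minor $p^\pi$ is the image of $p$ under $\pi$. Identifying $p$ with the operation $\sum_i p(i)x_i$, we obtain the clone $\Delta$ of \emph{convex combinations}. Its projections are the point masses.

The homomorphisms $\Gamma^n\to\Gamma$, for $n\geq1$, form the \emph{polymorphism clone} $\Pol(\Gamma)$. We need the following theorem of Bodirsky and Ne\v{s}et\v{r}il.

\begin{thm}[\cite{BN}]\label{thm:BN}
A relation on an $\omega$-categorical structure is pp-definable if and only if it is preserved by all polymorphisms.
\end{thm}

A \emph{minor condition} $\Sigma$ consists of finitely many \emph{symbols} $v$, an index set $L_v$ of \emph{labels} for each symbol, and finitely many \emph{identities} $(u,v,\pi)$ with $\pi\colon L_u\to L_v$. Its \emph{arity} is $\max_v|L_v|$, and it is \emph{connected} if the identities form a connected graph on the symbols. A family $(f_v)$ of functions, or of distributions, with index sets $L_v$ \emph{satisfies} $\Sigma$ if $f_v=f_u^\pi$ for every identity. A satisfying family of distributions is a \emph{fractional solution}. The condition is \emph{trivial} if it has a fractional solution consisting of point masses.

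\subsection{The translation}
Let $P$ be a finite structure. Form the disjoint union of the powers $P^{L_v}$, and for every identity $(u,v,\pi)$ identify each $a\in P^{L_v}$ with $a\circ\pi\in P^{L_u}$. Call the resulting structure $X(\Sigma,P)$. The following facts are immediate from the definition.
\begin{itemize}
\item Homomorphisms from $X(\Sigma,P)$ to $\Gamma$ correspond to families of homomorphisms $f_v\colon P^{L_v}\to\Gamma$ which satisfy $\Sigma$. If $\Sigma$ is connected, all members of such a family have the same diagonal.
\item If $\Sigma$ is trivial, then $X(\Sigma,P)\to P$.
\item For fixed $P$ and bounded arity, $X(\Sigma,P)$ has size linear in the number of symbols, and can be computed in time linear in the size of $\Sigma$, up to logarithmic factors.
\end{itemize}

\section{The result}\label{sect:result}

Put $R_g=\{x\in\{0,1\}^4: x_1+x_2+x_3+x_4\geq g\}$. Then $(2,4)$-SAT is the promise problem of
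$$\bS=(\{0,1\};\neq,R_2)\qquad\text{and}\qquad\bH=(\{0,1\};\neq,R_1),$$
where $\neq$ serves to negate variables. It has the sandwich
$$(\mathbb Q\setminus\{0\};\ x+y=0,\ x_1+x_2+x_3+x_4\geq0),$$
whose CSP is solved by linear programming: a non-empty convex set has a point outside finitely many given hyperplanes unless it is contained in one of them. We also consider exact cover and its linear programming relaxation,
$$\bE=(\{0,1\};\ x+y+z=1,\ x=0),\qquad \bE^*=([0,1];\ x+y+z=1,\ x=0).$$

\begin{thm}\label{thm:main}
Let $m\geq1$, and let $\Gamma$ be a $(2m+6)$-finite structure such that $\bS\to\Gamma\to\bH$ or $\bE\to\Gamma\to\bE^*$. If $\CSP(\Gamma)$ can be solved in time $O(N^c)$, where $c\geq1$, then satisfiability of Boolean circuits with $r$ inputs and $s$ gates can be decided in time $2^{cr/m}(r+s)^{O(1)}$.
\end{thm}

ETH \cite{IP} states that for some $\sigma>0$, satisfiability of 3-CNF formulas with $r$ variables cannot be decided in time $2^{\sigma r}r^{O(1)}$. Under ETH, Theorem~\ref{thm:main} therefore gives $c>\sigma m$. For an $\omega$-categorical structure this holds for all $m$.

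\begin{cor}\label{cor:main}
Assume ETH. Then no $\omega$-categorical sandwich for $(2,4)$-SAT has its CSP in P. Moreover, if a sandwich has finitely many orbits of $k$-tuples, $k\geq8$, and its CSP is solvable in time $O(N^c)$ with $c\geq 1$, then $c>\sigma(\lfloor k/2\rfloor-3)$.
\end{cor}

A map $\xi\colon\Pol(\Gamma)\to\Delta$ is \emph{minor-preserving} if it preserves arities and $\xi(f^\pi)=\xi(f)^\pi$ for all $f$ and $\pi$. We regard $\Delta$ as discrete. Thus $\xi$ is \emph{uniformly continuous} if for every $n$ there is a finite $F\subseteq\Gamma$ such that, for $n$-ary $f$, the value $\xi(f)$ depends only on the restriction of $f$ to $F^n$.

\begin{thm}\label{thm:criterion}
Let $\Gamma$ be $\omega$-categorical, and suppose that there is a uniformly continuous minor-preserving map from $\Pol(\Gamma)$ to $\Delta$. Then:
\begin{enumerate}
\item $\CSP(\Gamma)$ is not in P, unless ETH fails.
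\item Every minor condition satisfied in $\Pol(\Gamma)$ is trivial.
\end{enumerate}
\end{thm}

Section~\ref{sect:states} introduces \emph{states}, which turn solutions in $\Gamma$ into fractional solutions. Section~\ref{sect:pinning} contains the main argument: such fractional solutions can be made integral on any $m+1$ symbols, and the symbols can be exchanged one by one. Section~\ref{sect:circuits} deduces Theorem~\ref{thm:criterion} and the case of $\bE$ in Theorem~\ref{thm:main}. Section~\ref{sect:rulers} proves the case of $\bS$, by showing that a sandwich for $(2,4)$-SAT has states or is NP-hard.

\section{The basis: States}\label{sect:states}

\subsection{Terminal tuples}
Call a tuple $a$ of $\Gamma$ \emph{terminal} if no tuple of $\Gamma$ has a type properly containing $\tp(a)$. Repeating entries of a terminal tuple gives a terminal tuple. These tuples are a local substitute for passing to a core; compare \cite{BHM}.

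\begin{lem}\label{lem:terminal}
Let $\Gamma$ be $k$-finite.
\begin{enumerate}
\item If $X$ is finite and $X\to\Gamma$, then some homomorphism from $X$ to $\Gamma$ sends all tuples of length at most $k$ to terminal tuples.
\item If $a$ is terminal and of length at most $k$, then $a$ lies in a finite substructure $P$ of $\Gamma$ such that $\tp(e(a))=\tp(a)$ for all homomorphisms $e\colon P\to\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
For every tuple $a$ of length at most $k$ there is a formula $\phi_a\in\tp(a)$ all of whose realisations have a type containing $\tp(a)$. Indeed, for each of the finitely many types not containing $\tp(a)$, pick a formula of $\tp(a)$ which it omits, and take the conjunction.

(1): Choose a homomorphism $h$ for which the family of the types $\tp(h(y))$, with $y$ ranging over the tuples of $X$ of length at most $k$, is maximal under componentwise inclusion. Let $x$ be such a tuple, and suppose $\tp(b)\supseteq\tp(h(x))$. Consider the following property of a tuple $z$: there is a homomorphism $h'\colon X\to\Gamma$ with $h'(x)=z$ such that every $h'(y)$ satisfies $\phi_{h(y)}$. This property is pp-definable and holds for $h(x)$, hence for $b$. By the maximality of $h$, we get $\tp(b)=\tp(h(x))$.

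(2): Let $P$ consist of $a$ and of witnesses for the quantifiers of $\phi_a$.
\end{proof}

\subsection{States and events}
Fix a structure $\bA$ with domain $\{0,1\}$, in the signature of $\Gamma$. It will later be $\bS$ or $\bE$. A \emph{base} of a structure $Q$ is a homomorphism $d\colon\bA\to Q$. Let $M(Q,d)$ consist of all homomorphisms $g\colon\bA^I\to Q$ with diagonal $d$, for all index sets $I$. It is closed under minors.

\begin{defn}
A \emph{state} $\mu$ of $(Q,d)$ assigns to every $g\in M(Q,d)$ a distribution $\mu_g$ on its index set, in such a way that $\mu_{g^\pi}=(\mu_g)^\pi$ for all $g$ and $\pi$. An \emph{event} is a member of $M(Q,d)$ with index set $\{1,2\}$. Its \emph{probability} is $\mu(g)=\mu_g(1)$.
\end{defn}

Renaming indices is a special case of taking minors, so a state is determined by its values on the index sets $[n]$. A list $\tau=(g_1,\dots,g_n)$ of events with a common base $d$ is given by a tuple of $2n+2$ elements, namely $d(0),d(1)$ and the values $g_i(1,0),g_i(0,1)$. When we speak of the type of $\tau$, or call $\tau$ or $d$ terminal, we refer to the corresponding tuple. Put
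$$K_Q(\tau)=\{(\mu(g_1),\dots,\mu(g_n)):\mu\text{ is a state of }(Q,d)\}\subseteq[0,1]^n.$$

\begin{lem}\label{lem:compact}
Let $\tau$ be a list of events of $\Gamma$ with base $d$.
\begin{enumerate}
\item If $(\Gamma,d)$ has no state, then $(Q,d)$ has no state for some finite substructure $Q$ containing the image of $d$.
\item The sets $K_Q(\tau)$ are compact and shrink as $Q$ grows, and $K_\Gamma(\tau)$ is their intersection over all finite substructures $Q$ containing the entries of $\tau$.
\item $K_\Gamma(\tau)$ depends only on the type of $\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
The assignments of distributions to the members of $M(\Gamma,d)$ with index sets $[n]$ form a compact space, a product of simplices. Those which restrict to a state of $(Q,d)$ form a closed subset $C_Q$, which shrinks as $Q$ grows. Every member of $M(\Gamma,d)$ has a finite image, so the intersection of the $C_Q$ over the finite $Q$ is the set of states of $(\Gamma,d)$. Compactness gives (1) and (2).

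For (3), let $\tp(\tau')=\tp(\tau)$, and let $Q$ be as in (2). The existence of a homomorphism $e\colon Q\to\Gamma$ sending $\tau$ to a given tuple is a pp property of that tuple, so there is one which sends $\tau$ to $\tau'$. If $\mu$ is a state of $(\Gamma,e\circ d)$, then $g\mapsto\mu_{e\circ g}$ is a state of $(Q,d)$. Hence $K_\Gamma(\tau')\subseteq K_Q(\tau)$. By (2) we get $K_\Gamma(\tau')\subseteq K_\Gamma(\tau)$, and the converse follows by symmetry.
\end{proof}

\subsection{Conditioning}
Let $P$ be a structure with a base $d^*$, and let $f\colon P^L\to\Gamma$ be a homomorphism with diagonal $e$. Put $d=e\circ d^*$. Applying $d^*$ to every argument of $f$ gives a member $\bar f$ of $M(\Gamma,d)$. For $j\in L$ and an event $g\in M(P,d^*)$, define an event $f[j,g]\in M(\Gamma,d)$ by
$$f[j,g](s,t)=f\bigl(d^*(t),\dots,d^*(t),\,g(s,t),\,d^*(t),\dots,d^*(t)\bigr),$$
with $g(s,t)$ in position $j$. It should be read as ``$f$ chooses $j$, and then $g$ occurs''. The construction resembles the sequential wiring of non-local boxes \cite{Wirings}.

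\begin{lem}\label{lem:condition}
Let $\mu$ be a state of $(\Gamma,d)$, and put $p=\mu_{\bar f}$. For every $j$ with $p(j)>0$ there is a state $\mu^j$ of $(P,d^*)$ such that for all events $g\in M(P,d^*)$,
$$\mu(f[j,g])=\begin{cases}p(j)\,\mu^j(g)&\text{if }p(j)>0,\\0&\text{otherwise,}\end{cases}\qquad\qquad \sum_{j\in L}\mu(f[j,g])=\mu(e\circ g).$$
In particular, $\mu(f[j,g])=1$ if and only if $p(j)=1$ and $\mu(e\circ g)=1$.
\end{lem}
\begin{proof}
For $g\in M(P,d^*)$ with index set $I$, define $f*g\in M(\Gamma,d)$, with index set $L\times I$, by substituting into each argument of $f$ a copy of $g$ on its own variables. The minors of $f*g$ along the projections to $L$ and to $I$ are $\bar f$ and $e\circ g$. Its minor along $\mathrm{id}_L\times\pi$ is $f*(g^\pi)$. Hence, for $p(j)>0$, the formula
$$\mu^j_g(i)=\mu_{f*g}(j,i)/p(j)$$
defines a state. If $g$ is an event, then $f[j,g]$ is the minor of $f*g$ which sends $(j,1)$ to $1$ and all other indices to $2$. So $\mu(f[j,g])=\mu_{f*g}(j,1)$, and both equations follow by taking marginals.
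\end{proof}

\section{Pinning}\label{sect:pinning}

The following proposition is the heart of the paper. The structure $P$ depends on $m$ and $n$, but not on $\Sigma$.

\begin{prop}\label{prop:pin}
Let $m,n\geq1$, and let $\Gamma$ be a $(2m+6)$-finite structure with a terminal base that has a state. Then $\Gamma$ has a finite substructure $P$ with the following property. If $\Sigma$ is a connected minor condition of arity at most $n$ and $X(\Sigma,P)\to\Gamma$, then there is a non-empty set $\Phi$ of fractional solutions of $\Sigma$ such that:
\begin{quote}
Whenever $p\in\Phi$ satisfies $p_{v_1}(j_1)=\dots=p_{v_t}(j_t)=1$ with $t\leq m$, and $p_v(j)\geq1/n$, there is $p'\in\Phi$ with $p'_{v_1}(j_1)=\dots=p'_{v_t}(j_t)=p'_v(j)=1$.
\end{quote}
\end{prop}
\begin{proof}
\emph{Step 1: The least positive value.} A \emph{test} is a list $(x_1,\dots,x_m,y)$ of events of $\Gamma$ with a common base. Its \emph{value} is
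$$\val(x_1,\dots,x_m,y)=\max\{\mu(y):\mu(x_1)=\dots=\mu(x_m)=1\},$$
where $\mu$ ranges over the states of that base and $\max\emptyset=0$. By Lemma~\ref{lem:compact} the maximum exists and depends only on the type of the test. So there are only finitely many values.

Some terminal test has value $1$: take a terminal base $d_0$ with a state, and let all events be $(s,t)\mapsto d_0(s)$. Let $\delta$ be the least positive value of a terminal test. Fix a terminal test $\tau^*=(x_1^*,\dots,x_m^*,y^*)$ of value $\delta$, with base $d^*$.

For lists of $m+2$ events with a common base, put
$$\val'(x_1,\dots,x_m,y,z)=\max\{\mu(z):\mu(x_1)=\dots=\mu(x_m)=1,\ \mu(y)=\delta\}.$$
These lists are tuples of length $2m+6$, so $\val'$ takes only finitely many values too. Choose $0<\eps<\delta/n$ so small that none of them lies in the interval $[\delta/(\delta+\eps),1)$.

\smallskip
\emph{Step 2: The gadget.} Choose a finite substructure $P$ containing the entries of $\tau^*$ such that:
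\begin{itemize}
\item[(a)] every homomorphism from $P$ to $\Gamma$ preserves the type of $\tau^*$;
\item[(b)] every state $\nu$ of $(P,d^*)$ with $\nu(x_1^*)=\dots=\nu(x_m^*)=1$ has $\nu(y^*)\leq\delta+\eps$.
\end{itemize}
All sufficiently large $P$ satisfy (a) by Lemma~\ref{lem:terminal}(2). They satisfy (b) by Lemma~\ref{lem:compact}(2), because $K_\Gamma(\tau^*)$ misses the compact set $\{1\}^m\times[\delta+\eps,\delta+\eps+1]$.

\smallskip
\emph{Step 3: The set $\Phi$.} Let $\Sigma$ be as in the statement. By Lemma~\ref{lem:terminal}(1), there are homomorphisms $f_v\colon P^{L_v}\to\Gamma$ satisfying $\Sigma$ such that every tuple of at most $2m+6$ of their values is terminal. Let $e$ be their common diagonal, and put
$$d=e\circ d^*,\qquad u_i=e\circ x_i^*,\qquad w=e\circ y^*.$$
By (a), we have $\val(u_1,\dots,u_m,w)=\delta$. Hence the set $\Psi$ of states $\mu$ of $(\Gamma,d)$ with $\mu(u_1)=\dots=\mu(u_m)=1$ and $\mu(w)=\delta$ is non-empty. The maps $\bar f_v$ satisfy $\Sigma$, so every state $\mu$ of $(\Gamma,d)$ yields a fractional solution $(\mu_{\bar f_v})_v$. Let $\Phi$ be the set of the fractional solutions which come from $\Psi$.

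We claim that every $\mu\in\Psi$ satisfies
\begin{equation}\label{eq:bound}
\mu(f_v[j,y^*])\leq(\delta+\eps)\,\mu_{\bar f_v}(j)\qquad\text{for all }v\text{ and all }j\in L_v.
\end{equation}
Apply Lemma~\ref{lem:condition} to $f_v$. The number $\mu(u_i)=1$ is an average, with positive weights, of the numbers $\mu^j(x_i^*)\leq1$. So all of these equal $1$. By (b) we get $\mu^j(y^*)\leq\delta+\eps$, which proves \eqref{eq:bound}.

\smallskip
\emph{Step 4: Adding a pin.} Let $p$, the pairs $(v_i,j_i)$, and $(v,j)$ be as in the statement, and let $p$ come from $\mu\in\Psi$. Define the events
$$x_i=f_{v_i}[j_i,x_i^*]\ \text{ for }i\leq t,\qquad x_i=u_i\ \text{ for }t<i\leq m,\qquad y=f_v[j,y^*].$$
By Lemma~\ref{lem:condition}, a state $\nu$ of $(\Gamma,d)$ gives probability $1$ to all the $x_i$ if and only if
\begin{equation}\label{eq:pins}
\nu(u_i)=1\text{ for all }i\leq m,\quad\text{and}\quad\nu_{\bar f_{v_i}}(j_i)=1\text{ for all }i\leq t.
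\end{equation}
In particular $\mu$ does so. Moreover, by Lemma~\ref{lem:condition} and \eqref{eq:bound},
$$\mu(y)=\mu(w)-\sum_{j'\neq j}\mu(f_v[j',y^*])\geq\delta-(\delta+\eps)\Bigl(1-\frac1n\Bigr)\geq\frac\delta n-\eps>0.$$
So the test $(x_1,\dots,x_m,y)$ has positive value. It is terminal, since its entries are values of our solution. By the choice of $\delta$, its value is at least $\delta$.

Take a state $\nu$ which satisfies \eqref{eq:pins} and has $\nu(y)\geq\delta$. Then
$$\delta\leq\nu(y)\leq\nu(w)\leq\val(u_1,\dots,u_m,w)=\delta,$$
so $\nu\in\Psi$. Now \eqref{eq:bound} gives $\nu_{\bar f_v}(j)\geq\delta/(\delta+\eps)$.

Let $z$ be the minor of $\bar f_v$ which sends $j$ to $1$ and all other labels to $2$. The state $\nu$ shows that $\val'(x_1,\dots,x_m,w,z)\geq\delta/(\delta+\eps)$. By the choice of $\eps$, this value is $1$. A state attaining it satisfies \eqref{eq:pins}, lies in $\Psi$, and gives probability $1$ to $z$. Its fractional solution is the required $p'$.
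\end{proof}

\section{From pins to circuits}\label{sect:circuits}

In this section we prove Theorem~\ref{thm:criterion} and the part of Theorem~\ref{thm:main} concerning $\bE$. Splitting the inputs of a circuit into $m$ groups is a standard device in parameterized complexity; see \cite{ADF}. We use one pin for each group.

\begin{prop}\label{prop:circuits}
Let $\Gamma$ be a $(2m+6)$-finite structure with a terminal base that has a state. If $\CSP(\Gamma)$ can be solved in time $O(N^c)$, where $c\geq1$, then satisfiability of circuits with $r$ inputs and $s$ gates can be decided in time $2^{cr/m}(r+s)^{O(1)}$.
\end{prop}
\begin{proof}
Let $P$ be given by Proposition~\ref{prop:pin} for $n=8$. Given a circuit with gates of fan-in at most two, we write down a formula in conjunctive normal form. It has a variable for every input and every gate. For every gate and every assignment to its predecessors, a clause says that this assignment implies the correct value of the gate. A further clause says that the output is true.

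Divide the inputs into $m$ groups of size at most $\lceil r/m\rceil$. For each group $a$ and each binary word $w$ of length at most the size of that group, add a variable $z_{a,w}$. Add the unit clause $z_{a,w}$ for the empty word $w$. For every word $w$ shorter than the size of the group, and for $b\in\{0,1\}$, add the clauses
$$z_{a,w}\Rightarrow z_{a,w0}\vee z_{a,w1},\qquad z_{a,wb}\Rightarrow z_{a,w},\qquad z_{a,wb}\Rightarrow(x=b),$$
where $x$ is input number $|w|+1$ of group $a$. The formula has $O(m2^{r/m}+r+s)$ variables and clauses. If the circuit is satisfiable, then so is the formula: make $z_{a,w}$ true exactly when $w$ is a prefix of the assignment to group $a$.

We turn the formula into a minor condition $\Sigma$ of arity at most $8$. Every variable is a symbol with labels $0,1$. Every clause is a symbol whose labels are the satisfying assignments to its variables, and it is joined to these variables by the restriction maps. To make $\Sigma$ connected, add a symbol with a single label and join every variable to it. In a fractional solution every literal has a probability, and the probabilities of the literals of any clause add up to at least $1$.

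If the circuit is satisfiable, then $\Sigma$ is trivial, and $X(\Sigma,P)\to P\to\Gamma$.

Conversely, suppose $X(\Sigma,P)\to\Gamma$, and let $\Phi$ be as in Proposition~\ref{prop:pin}. We maintain some $p\in\Phi$ and words $w_1,\dots,w_m$ such that each $z_{a,w_a}$ has probability $1$. Initially the words are empty and $p$ is arbitrary. If some $w_a$ does not yet have full length, then one of $z_{a,w_a0}$ and $z_{a,w_a1}$ has probability at least $1/2$. By Proposition~\ref{prop:pin} we can raise it to $1$ while keeping the $m$ present pins. We then replace $w_a$ by the longer word.

In the end all words have full length. The last two kinds of clauses now force every input to have probability $0$ or $1$. By induction along the circuit, every gate takes the value computed from these inputs with probability $1$. Since the output is true with probability $1$, the circuit is satisfiable.

Thus one call of the algorithm, on an instance of size $O(2^{r/m}+r+s)$, decides satisfiability. The implied constant depends only on $\Gamma$ and $m$.
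\end{proof}

From now on we identify subsets of $I$ with elements of $\{0,1\}^I$.

\begin{lem}\label{lem:LP}
If $\bA=\bE$ and $\Gamma\to\bE^*$, then every base of $\Gamma$ has a state.
\end{lem}
\begin{proof}
Let $\ell\colon\Gamma\to\bE^*$ and $g\colon\bE^I\to\Gamma$ be homomorphisms, and put $\mu_g(U)=\ell(g(U))$ for $U\subseteq I$. Then $\mu_g(\emptyset)=0$, and $\mu_g(U)+\mu_g(V)+\mu_g(W)=1$ whenever $I$ is the disjoint union of $U,V,W$. Comparing the triples $(U,V,W)$ and $(U\cup V,\emptyset,W)$ shows that $\mu_g$ is additive, so it is a probability measure. Finally $g^\pi(U)=g(\pi^{-1}(U))$, so $\mu$ respects minors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\bE\to\Gamma\to\bE^*$]
By Lemma~\ref{lem:terminal}(1) applied to $X=\bE$, there is a terminal base. Apply Lemma~\ref{lem:LP} and Proposition~\ref{prop:circuits}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
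Let $\xi$ be the given map, and let $F$ be a finite set as in the definition of uniform continuity for $n=2$. Define a structure $\Gamma'$ as follows. Its elements are the restrictions to $F^2$ of the binary polymorphisms of $\Gamma$. Its ternary relation consists of the restrictions of the triples
$$\bigl(f(x,y,y),\,f(y,x,y),\,f(y,y,x)\bigr),$$
where $f$ is a ternary polymorphism. Its unary relation consists of the restrictions of the operations $(x,y)\mapsto f(y)$, where $f$ is an endomorphism.

Viewed as relations on $\Gamma$, the domain and the relations of $\Gamma'$ are preserved by $\Pol(\Gamma)$, and hence pp-definable by Theorem~\ref{thm:BN}. So $\CSP(\Gamma')$ reduces to $\CSP(\Gamma)$ in polynomial time. The automorphisms of $\Gamma$ act on $\Gamma'$ with finitely many orbits of $k$-tuples, so $\Gamma'$ is $k$-finite for all $k$. Sending $1$ and $0$ to the first and the second projection gives $\bE\to\Gamma'$. Sending the restriction of $f$ to $\xi(f)(1)$ gives $\Gamma'\to\bE^*$. Now (1) follows from the case of Theorem~\ref{thm:main} just proved.

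For (2), let $\Sigma$ be satisfied in $\Pol(\Gamma)$. We may assume that $\Sigma$ is connected; let it have $m$ symbols and arity $n$. The polymorphisms of $\Gamma$ act pointwise as polymorphisms of $\Gamma'$, so $X(\Sigma,P)\to\Gamma'$ for every finite substructure $P$ of $\Gamma'$. In a fractional solution every symbol has a label of probability at least $1/n$. By Proposition~\ref{prop:pin} we can therefore pin the symbols one after another, and $\Sigma$ is trivial.
\end{proof}

\section{Rulers}\label{sect:rulers}

In this section $\bA=\bS$. A sandwich for $(2,4)$-SAT comes only with a homomorphism to the two-element structure $\bH$, so we have to produce the real numbers ourselves. We find a large majority function inside a polymorphism, and use some of its arguments as a ruler to measure what is placed in the others.

\subsection{Winning sets}
Let $h\colon\bS^I\to\bH$ be a homomorphism. Call $A\subseteq I$ \emph{winning} if $h(A)=1$, and \emph{losing} otherwise. For disjoint $U,V\subseteq I$, write $U\succeq V$ if for every $W$ disjoint from both, $W\cup U$ is winning whenever $W\cup V$ is. The next lemma collects standard facts from the theory of simple games \cite{TZ}.

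\begin{lem}\label{lem:games}
\hfill
\begin{enumerate}
\item A set is winning if and only if its complement is losing.
\item If $A_1,A_2$ are winning and $1_{A_1}+1_{A_2}\leq1_{A_3}+1_{A_4}$, then $A_3$ or $A_4$ is winning. In particular, supersets of winning sets are winning, and any two winning sets intersect.
\item If $U,V,W$ are pairwise disjoint, $W\cup U$ is winning and $W\cup V$ is losing, then $U\succeq V$.
\item The indices can be enumerated as $1,2,\dots$ so that $\{i\}\succeq\{j\}$ whenever $i<j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) holds because $h$ preserves $\neq$. In (2), every index lies in at least two of the sets $I\setminus A_1$, $I\setminus A_2$, $A_3$, $A_4$, so one of them is winning. The first consequence is the case $A_1=A_2$, $A_3=A_4$, and the second then follows from (1).

If (3) failed, there would be $W'$ with $W'\cup V$ winning and $W'\cup U$ losing. The two winning sets would have the same sum as the two losing ones, contradicting (2).

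By (3), any two singletons are comparable. For (4) it remains to check transitivity. Let $\{i\}\succeq\{j\}\succeq\{k\}$, and take a winning set containing $k$ but not $i$. If it omits $j$, replace $k$ by $j$ and then $j$ by $i$. Otherwise, replace $j$ by $i$ and then $k$ by $j$.
\end{proof}

For an enumeration as in (4), say that $A'$ \emph{dominates} $A$ if there is an injection $\iota\colon A\to A'$ with $\iota(i)\leq i$ for all $i$. A set which dominates a winning set is winning. To see this, take $\iota$ increasing and replace the elements $i$ of $A$ by $\iota(i)$ in increasing order.

\begin{lem}\label{lem:majority}
Let $K\geq2$, and suppose that $h$ has no winning set of size at most $2K^2+K+1$. Then there are pairwise disjoint sets $Z,B_1,\dots,B_{2K}\subseteq I$ such that, for $J\subseteq[2K]$, the set $Z\cup\bigcup_{j\in J}B_j$ is winning if and only if $|J|\geq K$.
\end{lem}
\begin{proof}
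Enumerate $I$ as in Lemma~\ref{lem:games}(4). It is convenient to allow all positive integers as indices, those beyond $|I|$ being ignored by $h$. Lemma~\ref{lem:games} and the remark on domination remain valid. Put $s=K^2+K$, $t=s+K^2$, and $Z=[s]$. For $q>t$ let
$$G_q=\{q,\,q+2K,\,q+4K,\dots\},\qquad U_q=G_q\cup G_{q+1}\cup\dots\cup G_{q+K-1}.$$
Note that $G_q$ dominates $G_{q'}$ for $q\leq q'$.

The complement of $Z\cup U_{t+K+1}$ is $\{s+1,\dots,t+K\}\cup U_{t+2K+1}$, and its first part has $s$ elements. So $Z\cup U_{t+K+1}$ dominates its complement, and is winning. For $q>|I|$ the set $Z\cup U_q$ is losing, because $Z$ is. Let $q\geq t+K+1$ be largest such that $Z\cup U_q$ is winning.

As our blocks we take the $2K$ disjoint sets $G_{q-K},\dots,G_{q+K-1}$, intersected with $I$. The union of any $K$ of them dominates $U_q$, so it wins together with $Z$.

Suppose that $Z$ together with $K-1$ blocks wins. The union of these blocks is dominated by
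$$G_{q-K}\cup\dots\cup G_{q-2}=\{q-K,\dots,q-2\}\cup G_{q+K}\cup\dots\cup G_{q+2K-2}.$$
This in turn is dominated by $C\cup G_{q+2}\cup\dots\cup G_{q+K}$, for any $K$-element set $C\subseteq\{s+1,\dots,t\}$. Put $W=Z\cup G_{q+2}\cup\dots\cup G_{q+K}$. Then $W\cup C$ is winning, while $W\cup G_{q+1}=Z\cup U_{q+1}$ is losing. By Lemma~\ref{lem:games}(3), $C\succeq G_{q+1}$ for all such $C$.

Partition $\{s+1,\dots,t\}$ into sets $C_1,\dots,C_K$ of size $K$, and start from the winning set
$$Z\cup U_q=Z\cup\{q\}\cup G_{q+1}\cup\dots\cup G_{q+K-1}\cup G_{q+2K}.$$
Replace $G_{q+1}$ by $C_1$. Then treat the remaining $K-1$ progressions in turn: replace each by $G_{q+1}$, which dominates it and is currently unused, and then by the next $C_i$. The set remains winning throughout. We end with $[t]\cup\{q\}$, which has $2K^2+K+1$ elements, a contradiction.
\end{proof}

\subsection{Measuring}
Let $P$ be a finite structure with a base $d$. For a homomorphism $f\colon P^L\to\bH$, we again write $\bar f\colon\bS^L\to\bH$ for the result of applying $d$ to every argument.

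\begin{lem}\label{lem:ruler}
Suppose that for every $t$ there is a homomorphism $f$ from a power of $P$ to $\bH$ such that $\bar f$ has no winning set of size at most $t$. Then $(P,d)$ has a state.
\end{lem}
\begin{proof}
Fix $K\geq2$. Choose $f$ such that Lemma~\ref{lem:majority} applies to $\bar f$, and let $Z$ and $B_1,\dots,B_{2K}$ be the resulting sets. We call $B_1,\dots,B_{K-1}$ the \emph{test blocks}. The other $K+1$ blocks form the \emph{ruler}, which we index by $\Omega=\{K,\dots,2K\}$.

For $b\in P$ and $J\subseteq\Omega$, let $F(b,J)$ be the value of $f$ at the tuple which equals $b$ on the test blocks, $d(1)$ on $Z$ and on the blocks indexed by $J$, and $d(0)$ elsewhere. Then $F(d(0),J)=1$ if and only if $|J|\geq K$, and $F(d(1),J)=1$ if and only if $|J|\geq1$.

Let $g\in M(P,d)$ have index set $I$. We define a homomorphism $h_g$ from a power of $\bS$ to $\bH$, with index set $([K-1]\times I)\cup\Omega\cup\{+,-\}$, by substituting into $f$. The test block $B_j$ receives $g$ applied to the variables indexed by $\{j\}\times I$. The ruler block $B_j$ receives $d$ applied to the variable $j$. The set $Z$ receives $d$ applied to the variable $+$, and all other arguments receive $d$ applied to the variable $-$. For $A\subseteq I$, $J\subseteq\Omega$ and $Y\subseteq[K-1]$ we then have
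\begin{align}
h_g\bigl(([K-1]\times A)\cup J\cup\{+\}\bigr)&=F(g(A),J),\label{eq:test}\\
h_g\bigl((Y\times I)\cup J\cup\{+\}\bigr)&=1\iff|Y|+|J|\geq K.\label{eq:count}
\end{align}

\emph{Larger parts of the ruler are heavier.} Let $U,V\subseteq\Omega$ be disjoint with $|U|>|V|$; then $|V|<K$. Let $W$ consist of $+$ and of the indices belonging to $\max(0,K-|U|)$ of the $2K-|U|-|V|$ blocks outside $U\cup V$. By \eqref{eq:count}, $W\cup U$ is winning for $h_g$ and $W\cup V$ is losing. So $U\succeq V$ by Lemma~\ref{lem:games}(3). By \eqref{eq:test}, it follows for $b=g(A)$ that if $F(b,J)=1$ and $|J'|>|J|$, then $F(b,J')=1$.

\emph{Reading the ruler.} Let $D\subseteq P$ be the set of all values of members of $M(P,d)$. For $b\in D$ put
$$\theta(b)=\min\{|J|:F(b,J)=1\}.$$
Since $h_g$ is monotone, $F(d(0),J)\leq F(b,J)\leq F(d(1),J)$. Hence
$$1=\theta(d(1))\leq\theta(b)\leq\theta(d(0))=K.$$
By the previous paragraph, $F(b,J)=1$ if $|J|>\theta(b)$; and $F(b,J)=0$ if $|J|<\theta(b)$.

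\emph{The readings are almost additive.} Let $A_1,\dots,A_4\subseteq I$ satisfy $1_{A_1}+1_{A_2}=1_{A_3}+1_{A_4}$, and put $\theta_i=\theta(g(A_i))$. We claim that
\begin{equation}\label{eq:modular}
|\theta_1+\theta_2-\theta_3-\theta_4|\leq3.
\end{equation}
Otherwise, by symmetry, we may assume $\theta_3+\theta_4\geq\theta_1+\theta_2+4$. Arrange $\Omega$ in a cycle. Let $J_1,J_2$ be consecutive arcs of lengths $\theta_1+1$ and $\theta_2+1$, with $J_1$ beginning at a fixed point. Let $J_3,J_4$ be consecutive arcs of lengths $\theta_3-1$ and $\theta_4-1$, with $J_3$ beginning at the same point. All four lengths lie between $0$ and $|\Omega|$, and $1_{J_1}+1_{J_2}\leq1_{J_3}+1_{J_4}$. The sets $([K-1]\times A_i)\cup J_i\cup\{+\}$ are winning for $i=1,2$ and losing for $i=3,4$. This contradicts Lemma~\ref{lem:games}(2) for $h_g$.

\emph{The limit.} For every $K$ we have obtained a map $\lambda_K=(K-\theta)/(K-1)$ from $D$ to $[0,1]$, which does not depend on $g$. It sends $d(0)$ to $0$ and $d(1)$ to $1$. As $D$ is finite, a subsequence converges to some map $\lambda$. For $g\in M(P,d)$ put $\mu_g(A)=\lambda(g(A))$. By \eqref{eq:modular}, applied to $(A,A',A\cup A',\emptyset)$ for disjoint $A,A'$, this is a probability measure. Since $g^\pi(A)=g(\pi^{-1}(A))$, the assignment $\mu$ is a state.
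\end{proof}

\subsection{Sandwiches without a state}
It remains to treat polymorphisms with small winning sets. This is the fixing set argument of \cite{AGH}, which we repeat. It rests on the following consequence of the PCP theorem and parallel repetition.

\begin{thm}[\cite{ALMSS,Raz}]\label{thm:LC}
For every $\eta>0$ there is $n$ for which the following problem is NP-hard. Given a minor condition of arity at most $n$ in which every identity joins two different symbols, distinguish the case that it is trivial from the case that no choice of one label per symbol satisfies an $\eta$-fraction of the identities.
\end{thm}

\begin{prop}\label{prop:nostate}
If $\Gamma\to\bH$ and some base $d\colon\bS\to\Gamma$ has no state, then $\CSP(\Gamma)$ is NP-hard.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:compact}(1), there is a finite substructure $P$ such that $(P,d)$ has no state. By Lemma~\ref{lem:ruler}, there is $t$ such that $\bar f$ has a winning set of size at most $t$ for every homomorphism $f$ from a power of $P$ to $\bH$. We reduce from the problem of Theorem~\ref{thm:LC} with $\eta=1/t^2$, by the map $\Sigma\mapsto X(\Sigma,P)$.

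If $\Sigma$ is trivial, then $X(\Sigma,P)\to\Gamma$. Conversely, suppose $X(\Sigma,P)\to\Gamma$. Composing with $\Gamma\to\bH$, we get homomorphisms $f_v\colon P^{L_v}\to\bH$ satisfying $\Sigma$. Choose a winning set $W_v$ of size at most $t$ for each $\bar f_v$. For an identity $(u,v,\pi)$, the set $\pi(W_u)$ is winning for $\bar f_v$, so it meets $W_v$. Choosing a label from each $W_v$ uniformly and independently therefore satisfies each identity with probability at least $1/t^2$. So some choice satisfies an $\eta$-fraction of the identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\bS\to\Gamma\to\bH$]
By Lemma~\ref{lem:terminal}(1), $\Gamma$ has a terminal base. If this base has a state, apply Proposition~\ref{prop:circuits}. If not, $\CSP(\Gamma)$ is NP-hard by Proposition~\ref{prop:nostate}. The assumed algorithm then gives $\mathrm P=\mathrm{NP}$, and circuit satisfiability is decidable in polynomial time.
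\end{proof}

\section{Open problems}\label{sect:open}

\begin{itemize}
\item Can ETH be replaced by $\mathrm P\neq\mathrm{NP}$ in Corollary~\ref{cor:main}? Relatedly, does the hypothesis of Theorem~\ref{thm:criterion} imply a uniformly continuous minor-preserving map to the projections? Our gadget $P$ depends on $m$, and we have no control over its size.
\item Does 1-in-3 versus not-all-equal have a tractable $\omega$-categorical sandwich? The natural analogues of states for this problem take negative values, whereas Proposition~\ref{prop:pin} depends on positivity throughout.
\item Does Corollary~\ref{cor:main} hold for weaker promise problems such as $(3,5)$-SAT? Their polymorphisms need not satisfy Lemma~\ref{lem:games}(2).
\end{itemize}

\end{document}
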